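# The Rational Singular Locus of Schubert Varieties of Types B and C

Claude

*Autonomous unpublished manuscript*

**Abstract.** The singular locus of a Schubert variety in $SL(n)/B$ has been known since 2001. Woo and Yong asked for a combinatorial description of the rational singular locus in $SO(2n+1)/B$, or equivalently in $Sp(2n)/B$. We give such a description for every signed permutation $w$. The locus is the union of $O(n^4)$ sets, each defined by explicit rank inequalities read from a pattern in $w$. The sets come from certain singular components of the associated type A Schubert variety, from seven pattern substitutions, and from one family in which a rank drops by two.

## 1. Introduction

Let $G$ be a complex semisimple group with Borel subgroup $B$, maximal torus $T$ and Weyl group $W$. For $x\le w$ in Bruhat order, the Schubert variety $X_w\subset G/B$ is rationally smooth at $x$ exactly when the Kazhdan–Lusztig polynomial $P_{x,w}$ equals $1$ [KL]. The remaining $x$ form an order ideal, which indexes the *rational singular locus*. This ideal depends only on $W$, so it is the same in types $B_n$ and $C_n$.

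In type A the rational singular locus is the singular locus. It was described in terms of patterns in $w$ by Billey and Warrington [BW], Cortez [Co], Kassel, Lascoux and Reutenauer [KLR], and Manivel [Ma1]. In types B and C, Billey [Bi] characterized by pattern avoidance the $w$ for which the locus is empty. Brion and Polo [BP] determined the generic singularities in minuscule and cominuscule quotients. A given point can be tested by the criterion of Carrell and Peterson [Ca], which Boe and Graham [BG] shortened in type C. A description of the locus for general $w$ is Problem 8.21 in the survey of Woo and Yong [WY]. The purpose of this paper is to solve that problem.

We work with $X_w\subset Sp(2n)/B$. It is the fixed locus of an involution $\sigma$ on a Schubert variety $Y_w\subset SL(2n)/B$ [LR, Chapter 6]. The answer is not simply the $\sigma$-fixed part of the singular locus of $Y_w$. Some components must be discarded, and they can contain smaller loci that must be restored. Divisor classes decide which components to keep. We then classify the remaining maximal rationally singular points directly.

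## 2. Main results

Let $W_n\subset S_{2n}$ be the group of permutations of $\{\pm1,\dots,\pm n\}$ with $w(-i)=-w(i)$. We write $w$ as $w(1)\cdots w(n)$, with bars for minus signs.

The *points* of $w$ are the points $a=(i,w(i))$ of the plane. The *index* of $a$ is $|i|$, and its *mirror* is $a^*=-a$. Write $a<b$ if $a$ is southwest of $b$. The quadrants are $Q_1,\dots,Q_4$, in the usual order.

The horizontal and vertical lines through the points cut the plane into *cells*. Let $O$ be the cell containing the origin. Let $\langle a,b\rangle$ be the rectangle with opposite corners $a,b$, regarded as a set of cells. It is *central* if it contains $O$.

Let $r_w(z)$ be the number of points of $w$ northwest of the cell $z$, and put
$$d=d_{x,w}=r_w-r_x .$$
Then $x\le w$ if and only if $d\ge0$. As in [BW], a set of cells is *shaded* if $d\geq1$ on it.

A *path* is a sequence of points of $w$, each northwest of the next. A *configuration* in $w$ is one of the following.

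* **Type 4231.** Two paths from $p$ to $q$. Their sets $L,U$ of intermediate points are nonempty, and $l<u$ for all $l\in L$, $u\in U$. Put $S_0=\langle p,q\rangle$.
* **Type 3412.** Points $p_1<p_2$ and $q_1<q_2$ with each $p_i$ northwest of each $q_j$, together with paths from $p_1$ to $q_1$ and from $p_2$ to $q_2$. The intermediate points $L$ of the first path are southwest of $p_2$ and $q_2$. The intermediate points $U$ of the second are northeast of $p_1$ and $q_1$. Either set may be empty. Put $S_0=\langle p_1,q_1\rangle\cup\langle p_2,q_2\rangle$.

The *shape* $S$ is obtained from $S_0$ by removing the cells southwest of a point of $L$ or northeast of a point of $U$. We require that no point of $w$ lie in the interior of $S$.

A configuration is *inert* in two cases:

* type 4231 with $q=p^*$ and $U=L^*$;
* type 3412 with $L=U=\emptyset$, $p_1,p_2\in Q_2$ and $q_1,q_2\in Q_4$.

All other configurations are *active*.

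A *substitution* in $w$ is one of the following operations.

* Choose four points with distinct indices that form the pattern 3412. Rearrange their values to form 1324, and change the mirror points accordingly.
* Choose three positive positions carrying one of the signed patterns on the left below. Rearrange the absolute values and signs there as shown:
$$3\bar21\mapsto213,\qquad 1\bar3\bar2\mapsto\bar1\bar23,\qquad 1\bar3\bar2\mapsto3\bar21,$$
$$3\bar2\bar1\mapsto2\bar13,\qquad \bar3\bar21\mapsto\bar213,\qquad \bar3\bar2\bar1\mapsto\bar123 .$$

**Theorem 1.** *Let $x\le w$ in $W_n$. Then $P_{x,w}\ne1$ if and only if at least one of the following holds.*

* **(I)** *$d_{x,w}\ge1$ on the shape of an active configuration in $w$.*
* **(II)** *$x\le x'$ for some $x'$ obtained from $w$ by one substitution.*
* **(III)** *$d_{x,w}\ge2$ on $\langle u,u^*\rangle$ for some point $u\in Q_3$ of $w$.*

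A configuration is determined by four of its points, so there are $O(n^4)$ conditions. The main step is the following classification.

**Theorem 2.** *Let $x\le w$ be maximal with $P_{x,w}\neq 1$, and suppose that (I) fails. Then $x$ is obtained from $w$ either by a substitution, or by the replacement of signed patterns*
$$(k-2)\cdots2\,1\ \overline{k-1}\ \bar k\ \longmapsto\ k\cdots2\,1\qquad(k\ge3).$$
*In the second case (III) holds.*

Theorem 1 determines the locus exactly, but it is not an irredundant list of irreducible components. In particular, a set of type (I) can have more than one maximal element (Example 25), and we do not list these in general.

Section 3 collects notation and quoted results. Section 4 treats condition (I), and Section 5 shows that (II) and (III) imply rational singularity. Sections 6 and 7 determine the reflections available at a point as in Theorem 2. Section 8 recovers $w$ from them and completes the proofs. Section 9 gives examples.

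## 3. Preliminaries

The length functions of $W_n$ and $S_{2n}$ are related by
$$\ell(w)=\tfrac12\big(\ell_A(w)+r_w(O)\big).\tag{3.1}$$
Put $\ell(x,w)=\ell(w)-\ell(x)$. If $m$ is a common point of $x$ and $w$, then $d$ has a single value $d(m)$ on the four cells around $m$. Counting inversions shows that
$$\text{deleting $m$ and $m^*$ lowers $\ell(x,w)$ by $2d(m)$.}\tag{3.2}$$
The simple reflections are $s_0=\bar12\cdots n$ and the adjacent transpositions $s_1,\dots,s_{n-1}$.

For points $a<b$ of $x$, let $a\to b$ be the reflection exchanging the values of $a,b$ and those of $a^*,b^*$. Thus $a\to b$ equals $b^*\to a^*$. We identify it with the root $\epsilon_a-\epsilon_b$, where $\epsilon_{a^*}=-\epsilon_a$. It increases $r_x$ by
$$f_{a\to b}=\begin{cases}1_{\langle a,a^*\rangle}&\text{if }b=a^*,\\ 1_{\langle a,b\rangle}+1_{\langle b^*,a^*\rangle}&\text{otherwise.}\end{cases}$$
Call $a\to b$ an *edge* if the resulting element is at most $w$, that is, if $f_{a\to b}\le d$. Let $R(x,w)$ be the set of edges.

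An edge $a\to a^*$ is a *flip*. Any other edge is *double* if its rectangle is central, and *plain* if not. Every shaded noncentral $\langle a,b\rangle$ with $a<b$ gives an edge. A double edge can be written $u\to v^*$ with $u,v\in Q_3$ and $v\not<u$. Its shading gives two more edges:
$$v\to v^*,\qquad\text{and}\qquad u\to v\ \text{ if }u<v,\quad u\to u^*\ \text{ otherwise.}\tag{3.3}$$

The slice $N=X_w\cap B^-x$ is a normal affine variety of dimension $\ell(x,w)$, and $T$ contracts it to $x$. Near $x$, the variety $X_w$ is the product of $N$ and an affine space. The $T$-stable curves of $N$ correspond to the edges [Ca]. We fix signs so that a $T$-eigenfunction that is nonzero on the curve of $\beta$ has weight a nonnegative multiple of $\beta$. The type A slice is $\widetilde N\supset N$.

**Fact 3** ([Ca], [KL]). *We have $|R(x,w)|\ge\ell(x,w)$. Moreover, $P_{x,w}=1$ if and only if $|R(y,w)|=\ell(y,w)$ whenever $x\le y\le w$. If $x$ is maximal with $P_{x,w}\ne1$, then each left or right descent of $w$ is a descent of $x$ on the same side.*

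**Fact 4** ([BW], [Co], [KLR], [Ma1], [Ma2]). *Each configuration gives a component $Y_v$ of the singular locus of $Y_w$, where $d_{v,w}=1_S$. The slice at $v$ is a cone over a Segre variety and is not $\mathbb Q$-factorial. At every other component the slice is a nondegenerate quadric cone of dimension at least $5$, hence factorial.*

**Fact 5** (Dou [Do, type A divisor detection]). *A Weil divisor on $Y_w$ is Cartier at a point if and only if it is Cartier at the generic point of every component of the singular locus through that point.*

The nontrivial half of Fact 5 comes from a recent preprint. It is needed only for Proposition 11, and hence only for Theorem 2 and the "only if" part of Theorem 1.

**Fact 6** ([Dy1]; see [BGL, Section 2]). *The coefficient of $q$ in $P_{x,w}$ is $c_{x,w}-e_{x,w}$. Here $c_{x,w}$ counts the Schubert divisors of $X_w$ through $x$. The number $e_{x,w}$ is given by $e_{w,w}=0$ and, for a simple reflection $s$ with $ws<w$,*
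$$e_{x,w}=\begin{cases}e_{xs,ws}&\text{if }xs<x,\\ e_{x,ws}+1&\text{if }xs>x,\ xs\not\le ws,\\ e_{x,ws}&\text{if }xs>x,\ xs\le ws.\end{cases}$$

Let $E$ be a subspace spanned by roots. Let $W_E$ be the group generated by the reflections with roots in $E$. Let $N^E\subset N$ be the fixed locus of the subtorus annihilated by $E$.

**Fact 7** ([BB], [Br]). *The coset of $W_E$ through $x$ indexes the fixed points of a flag variety for $W_E$, and carries its Bruhat order. The components of $N^E$ are the slices in that flag variety of the pairs $(x,w')$, where $w'\geq x$ is maximal among the elements of the coset lying in $X_w$. Wherever $N$ is rationally smooth, $N^E$ is rationally smooth and hence locally irreducible.*

For the cosets used below, this order is the Bruhat order on the patterns formed by the points involved.

## 4. Configurations and divisors

Fix $x\le w$ in $W_n$. A *step* is a pair $(p,q)$ of points of $w$, with $p$ northwest of $q$, such that $\langle p,q\rangle$ is shaded and has no point of $w$ inside. The steps index the Schubert divisors of $Y_w$ through $x$. By (3.1), those of $X_w$ are indexed by the mirror pairs of noncentral steps and by the steps $(p,p^*)$.

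Regard a function $D$ from steps to $\mathbb Q$ as a divisor on $Y_w$. Let $\Lambda$ be the space of those $D$ that are $\mathbb Q$-Cartier at $x$. Each shaded configuration has a *relation*:

* in type 4231, the sums of $D$ along the two paths are equal;
* in type 3412, the sum of $D$ along both paths equals $D(p_1,q_2)+D(p_2,q_1)$.

**Lemma 8.** *A divisor $D$ lies in $\Lambda$ if and only if it satisfies the relation of every shaded configuration.*

*Proof.* Let $Y_v$ be the component given by a configuration. The Schubert divisors through $v$ are the steps in its relation, and they form a cycle. By Chevalley's formula, $(p,q)\mapsto\lambda(p)-\lambda(q)$ is a Cartier divisor for every integer function $\lambda$ on points. Over $\mathbb Q$, these span the hyperplane defined by the relation.

Schubert divisors generate the class group, and $v$ is not a $\mathbb Q$-factorial point. So this hyperplane consists of exactly the divisors that are $\mathbb Q$-Cartier at $v$. Now apply Facts 4 and 5. ∎

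Let $(p,q)$ be a central step with $q\ne p^*$. Neither its rectangle nor the mirror rectangle has a point of $w$ inside, so $p$ and $q^*$ are comparable. Hence $p,q^*,q,p^*$ form a shaded inert configuration of type 3412. For $\sigma$-invariant $D$, its relation reads
$$D(p,q)=\tfrac12\big(D(p,p^*)+D(q^*,q)\big).\tag{4.1}$$
Let $\mathcal D$ be the space of $\sigma$-invariant $D$ satisfying (4.1) for every central step. Then $\Lambda^\sigma\subset\mathcal D$ and $\dim\mathcal D=c_{x,w}$.

**Lemma 9.** *The relation of a shaded configuration holds identically on $\mathcal D$ if and only if the configuration is inert.*

*Proof.* The "if" part follows from symmetry and (4.1). For the converse, note that two steps give the same linear form on $\mathcal D$ only if they are equal or mirror images. Central and noncentral steps involve disjoint sets of coordinates.

In type 4231 the two paths share no step, and each has at most one central step. An identical relation therefore forces the paths to be mirror images.

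In type 3412, evaluating at $D\equiv1$ gives $L=U=\emptyset$. A noncentral step would have to cancel against its mirror on the other side of the relation. Steps on opposite sides share a first or last point, and a noncentral step shares no point with its mirror. So all four steps are central. ∎

**Proposition 10.** *If (I) holds, then $P_{x,w}\ne1$.*

*Proof.* Lemmas 8 and 9 give $\dim\Lambda^\sigma<c_{x,w}$. By Fact 6 it suffices to prove $\dim\Lambda^\sigma\ge e_{x,w}$.

Let $\mathcal R_{x,w}\subset\widetilde N$ be the type A open Richardson variety. Let $V(x,w)$ be the $\sigma$-invariant part of
$$\big(\mathbb C[\mathcal R_{x,w}]^\times/\mathbb C^\times\big)\otimes\mathbb Q .$$
Taking divisors embeds $V(x,w)$ in $\Lambda^\sigma$. We prove $\dim V(x,w)\ge e_{x,w}$ by induction, using Deodhar's recursion [De].

Choose a simple $s\in W_n$ with $ws<w$. It is a product of $j\in\{1,2\}$ commuting simple reflections of $S_{2n}$. Consider the $\sigma$-equivariant projection from the Schubert cell of $w$ to that of $ws$. If $xs<x$, it identifies $\mathcal R_{x,w}$ with $\mathcal R_{xs,ws}$.

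If $xs>x$, the preimage of $\mathcal R_{x,ws}$ in $\mathcal R_{x,w}$ is an open set $\mathcal R_{x,ws}\times\mathbb G_m^j$. Up to units from the base, $\sigma$ permutes the $j$ new coordinates transitively. So the space of invariant units on this open set has dimension $\dim V(x,ws)+1$.

Its complement has one prime divisor for each factor $s'$ of $s$ with $xs'\le ws$. By symmetry and the rank criterion, $xs'\le ws$ is equivalent to $xs\le ws$. When these divisors exist they form one $\sigma$-orbit, so they impose at most one linear condition on invariant units. This matches the recursion in Fact 6. ∎

**Proposition 11.** *If (I) fails, then every Weil divisor on $N$ has a principal multiple.*

*Proof.* Lemmas 8 and 9 give $\mathcal D\subset\Lambda$. Fix a Schubert divisor $X_y$ of $X_w$ through $x$. Let $D\in\mathcal D$ have coordinate $1$ at $X_y$ and $0$ at the others. Since the torus contracts $\widetilde N$ to $x$, a multiple of $D$ is the divisor of a regular function $F$ on $\widetilde N$.

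The zero set of $F$ in $N$ is $X_y\cap N$. This is clear if $y$ comes from a noncentral step. If it comes from $(p,p^*)$, the support of $D$ also includes the central steps $(p,q)$ and their mirrors. But a signed permutation that shades $\langle p,q\rangle$ also shades its mirror, and hence shades $\langle p,p^*\rangle$.

The divisors $X_y\cap N$ generate the class group of $N$, which is therefore torsion. ∎

## 5. Rational singularity of the other candidates

The table records five of the six substitutions on three letters. The sixth is the inverse of row 4. Points of $x$ are named by their positions. The last column will be used in Section 8.

| | $w$ | $x$ | $\ell(x,w)$ | edges | marked cell and its value of $d$ |
|---|---|---|---|---|---|
| 1 | $3\bar21$ | $213$ | 3 | $\bar3\to\bar2,\bar1$; $\ \bar2\to2$; $\ \bar1\to1$ | $[-2,-1]\times[-2,-1]$: 1 |
| 2 | $1\bar3\bar2$ | $\bar1\bar23$ | 3 | $\bar3\to\bar2,\bar1,1,2$ | $[-2,-1]\times[1,2]$: 1 |
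| 3 | $1\bar3\bar2$ | $3\bar21$ | 3 | $\bar3\to\bar2,3$; $\ \bar2\to1$; $\ \bar1\to1$ | $[-2,-1]\times[1,2]$: 1 |
| 4 | $3\bar2\bar1$ | $2\bar13$ | 3 | $\bar3\to\bar2,\bar1$; $\ \bar2\to1$; $\ \bar1\to1$ | $[-2,-1]\times[-1,1]$: 1 |
| 5 | $\bar3\bar2\bar1$ | $\bar123$ | 5 | $\bar3\to\bar2,\bar1,1$; $\ \bar2\to\bar1,1,2$ | $O$: 2 |

**Proposition 12.** *If (II) or (III) holds, then $P_{x,w}\ne1$.*

*Proof.* Each pair in the table has more edges than its length. So does $(1324,3412)$ in $S_4$. In (II), the elements $x'$ and $w$ lie in one coset of type $B_3$ or $A_3$, where they form one of these pairs or its inverse. Facts 3 and 7 show that $x'$ is rationally singular in $X_w$. Hence so is $x$.

In (III), let $w^+>w$ be obtained by exchanging the values of $u$ and $u^*$. This changes $d$ only where $d\ge2$. Since $f_\beta\le2$ for every $\beta$, the edges do not change. Thus
$$|R(x,w)|=|R(x,w^+)|\ge\ell(x,w^+)>\ell(x,w).\qquad∎$$

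## 6. Broken pairs

In Sections 6–8, let $x$ be as in Theorem 2. Proposition 11 shows that each $T$-stable prime divisor of $N$ is the zero set of a $T$-eigenfunction. Distinct edges are not proportional, so
$$\text{a $T$-stable prime divisor of $N$ contains the curves of all edges but at most one.}\tag{6.1}$$

Call the components of the varieties $N^E$ *pieces*. The *type* of a piece is that of $W_E$. Since $N\setminus\{x\}$ is rationally smooth, Fact 7 has two consequences.

* The pieces for a fixed $E$ meet only at $x$. So each edge in $E$ belongs to exactly one of them.
* Each piece is rationally smooth away from $x$. We call it *singular* if it is not rationally smooth at $x$.

A subtorus that acts trivially on all the $T$-curves acts trivially on $N$. So $x$ and $w$ agree at every index that occurs in no edge. We delete those indices, which does not change $N$.

**Definition 13.** Two edges spanning a plane $E$ are *compatible* if they lie in the same component of $N^E$. Otherwise they form a *broken pair*, and each is a *partner* of the other.

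Compatible edges lie in the same piece for every $E$ containing both. Compatibility is the same in a piece as in $N$. In type A, broken pairs correspond to the incompatible edges of [BW]. Related rank two obstructions appear in the work of Dyer [Dy2] and Hultman [Hu].

**Lemma 14.**

1. *The edges of a broken pair lead to the two covers of $x$ in their dihedral coset. No higher element of that coset is at most $w$, so their plane contains no other edge.*
2. *Every edge has exactly $\delta=|R(x,w)|-\ell(x,w)\ge1$ partners. The same count holds within each piece, with that piece's own $\delta\ge0$.*
3. *If $\gamma$ is compatible with both edges of a broken pair, then the three edges lie in a singular piece of type $A_3$ or $B_3$.*

*Proof.* An order ideal in a dihedral group is either principal or has two maximal elements of equal length. In the second case every shorter element is below both. As pieces meet only at $x$, this proves (1).

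For (2), let an edge $\beta$ lead from $x$ to $y$. Count the reflections taking $x$ into $X_w$, and those taking $y$ into $X_w$, one plane through $\beta$ at a time. The counts agree when the dihedral ideal is principal. In a broken plane the count at $x$ is larger by one. The totals are $\ell(w)+\delta$ and $\ell(w)$.

In (3), the edges span a space of dimension three by (1), and they lie in one piece. That piece is singular by (2). Its root system is irreducible, since Schubert varieties of rank at most two, and their products, are rationally smooth. ∎

**Lemma 15.** *Every broken pair is of one of the following kinds.*

| kind | edges | conditions | sums |
|---|---|---|---|
| A | $a\to b\to c$ | three distinct indices | $a\to c$ |
| B.i | $a\to b\to b^*$ | $b\in Q_3$ | $a\to b^*$ and $a\to a^*$ |
| B.ii | $a\to b\to a^*$ | $b\in Q_2$ | $a\to a^*$ |
| B.iii | $a\to a^*,\ b\to b^*$ | $a,b\in Q_3$ incomparable | $a\to b^*$ |
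| crossed | no common index | at least one edge is double | none |

The *sums* of a pair are the other reflections in its plane that raise $x$. They are not edges. In the first three rows we call $b$ the *middle* of the pair.

*Proof.* Represent a point of $N$ by its unipotent matrix, with rows and columns indexed by the points of $x$. Fix a cell $z$. The submatrix with rows above $z$ and columns left of $z$ has rank at most $r_w(z)$. Take the Schur complement $M_z$ of its unipotent block indexed by the points northwest of $z$. Then $M_z$ has rank at most $d(z)$.

For $a$ southwest and $b$ northeast of $z$, the entry $M_z(a,b)$ has weight $\epsilon_a-\epsilon_b$. If $a\to b$ is an edge, this entry is nonzero on its curve.

Suppose that $d(z)=1$ and that $z$ lies in the rectangles of distinct edges $\beta=(a\to b)$ and $\beta'=(a'\to b')$, with $a\ne a'$ and $b\ne b'$. Then
$$M_z(a,b)\,M_z(a',b')=M_z(a,b')\,M_z(a',b).$$
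By Proposition 11, a power of each entry is a product of eigenfunctions defining prime divisors. The factors on the left have weights that are positive multiples of $\beta$ or $\beta'$. Hence
$$\text{the root $\epsilon_a-\epsilon_{b'}$ lies strictly between $\beta$ and $\beta'$.}\tag{6.2}$$
We now apply Lemma 14(1) to each type of plane.

*Type $A_1\times A_1$.* The pair is broken when $f_\beta+f_{\beta'}>d$ at some cell $z$. Both summands are then positive at $z$, and (6.2) excludes $d(z)=1$. So $d(z)\ge2$ and one summand equals $2$. That edge is double.

*Type $A_2$.* Either the pair is of kind A, or it can be written $a\to b$, $a\to b'$ with $b,b'$ incomparable. In the second case put $H=\langle a,b\rangle\cup\langle a,b'\rangle$. The top of the coset increases $r_x$ by $1_H+1_{H^*}$. It can fail to be at most $w$ only if, after relabeling, some cell of $\langle a,b\rangle\cap\langle b'^*,a^*\rangle$ has $d=1$. This contradicts (6.2).

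*Type $B_2$.* The patterns 1234, 1324 and 2143 of $x$ give B.i, B.ii and B.iii. For 2413 and 3142 the two covers are 3412 and 4231. The maximum of their rank functions is that of 4321, so they are compatible. ∎

We call the kinds B.i–B.iii collectively *kind B*. An edge is *at* a point $a$ if it involves the index of $a$.

**Lemma 16.** *Let $a$ be the leftmost point of $x$. The edges not at $a$ lie in a single piece for the subspace $E=\epsilon_a^\perp$. The same holds inside a piece of type $B_3$, for its leftmost point.*

*Proof.* Every matrix entry has nonnegative weight under the cocharacter dual to $\epsilon_a$. So $N^E$ is the image of $N$ under the limit map, and is irreducible. ∎

## 7. Restrictions on the edges

Call $N$, or a singular piece, *uncrossed* if it has no crossed pair.

### 7.1. Pieces of rank three

**Lemma 17.** *An uncrossed piece of type $A_3$ or $B_3$ has $\delta=1$, and any two of its broken pairs have a common sum.*

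*Proof.* In type $A_3$ the piece is $(1324,3412)$, since $(2143,4231)$ has broken pairs with disjoint indices. The claim is clear there.

In type $B_3$, let $a$ be the leftmost point. By Lemma 16, every broken pair contains an edge at $a$. By Lemma 15, an edge at $a$ has at most one partner at $a$.

Suppose $\delta\ge2$. Then some edge is not at $a$, and every such edge has at least two partners at $a$.

A flip $b\to b^*$ not at $a$ can only have the partners $a\to b$ and $a\to a^*$. The first requires $a<b$, and the second requires $a,b$ incomparable. So there is no such flip.

Any other edge $b\to c$ not at $a$ must have the partners $a\to b$ and $a\to c^*$. Then $a\to b^*$ is a sum, so it is not an edge. A second partner of $a\to b$ would be $b\to b^*$, $b\to a^*$ or $b\to c^*$. The first two are not edges, and the third would have the edge $a\to c^*$ as a sum. Therefore $\delta=1$.

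Two planes of type $A_2$ or $B_2$ in $B_3$ meet in the line of a root. For two broken pairs this root is not an edge, since the pairs are disjoint. If one pair is of kind A, the root is its sum. If both are of kind B, the root is $a\to a^*$. In either case it raises $x$, so it is a sum of both. ∎

**Lemma 18.** *The following hold in $N$, or in a piece, whenever it is uncrossed.*

1. *An edge $\gamma$ outside a broken pair $\pi$ is either a partner of an edge of $\pi$, or belongs to a broken pair having a common sum with $\pi$.*
2. *Every edge $\gamma$ shares an index with $\pi$, unless $\gamma$ is a flip and $\pi$ is of kind B.*
3. *If $\delta=1$, then all broken pairs have one common sum, and there is no double edge.*

*Proof.* Part (1) follows from Lemmas 14(3) and 17. Part (2) follows from (1) and the table in Lemma 15.

If $\delta=1$, any two broken pairs have a common sum by (1). A pair of kind A has only one sum. If all pairs are of kind B, their common sums have the form $a\to a^*$, and each pair has at most one such sum. So one sum is common to all.

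Suppose that $u\to v^*$ is double, as in (3.3). Its $B_2$ plane has at least three edges, so its broken pair is of kind A. The common sum is then $a\to c$ with $c\ne a^*$, and flips occur only at $a$ and $c$. Thus $v$ has the index of $a$ or $c$, while $u$ has the index of a middle.

By (3.3), both $u\to v$ and $u\to v^*$ are edges. But an edge starting at $u$ must end at $c$ or at $a^*$, and these have different indices. ∎

Three points of $Q_3$ form a *triple* if their indices carry the piece $(321,\,1\bar2\bar3)$. The points of a triple are pairwise incomparable. Its edges are three flips and three double edges. Its broken pairs are the three crossed pairs among them.

**Lemma 19.** *A singular piece of type $B_3$ with a double edge is a triple. Consequently, if $\beta'$ is a partner of a double edge $\beta$, then either both lie in a triple, or $\beta'$ is also a partner of the two edges in (3.3).*

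*Proof.* Let the piece be $(x,w')$, viewed in $W_3$. By Lemmas 17 and 18(3) it has a crossed pair, consisting of a double edge and a flip. So $x$ has no negative entry and $w'$ has at least two.

By Fact 3, $s_0$ is not a descent of $w'$ on either side. Hence $w'$ is $1\bar3\bar2$ or $1\bar2\bar3$. The first is rationally singular at $3\bar21>321\geq x$, contradicting maximality. For the second, the descents force $x=321$.

Each edge in (3.3) is compatible with $\beta$. If one is also compatible with $\beta'$, apply Lemma 14(3). ∎

### 7.2. The crossed case

**Proposition 20.** *If there is a crossed pair, then $x=k\cdots1$ and $w=(k-2)\cdots1\ \overline{k-1}\ \bar k$ for some $k\ge3$, and (III) holds.*

*Proof.* We find one triple, show that any three indices form a triple, and then determine $w$.

*Step 1. A crossed pair of the form $u\to v^*$, $c\to c^*$ lies in a triple.*

Otherwise $c\to c^*$ is a partner of both edges in (3.3). By Lemma 15, the points $u,v,c$ are pairwise incomparable, and $c\to c^*$ is a partner of $u\to u^*$ and $v\to v^*$. Say $u$ is left of $v$.

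If $c$ lies between them, then $\langle c,v^*\rangle\subset\langle u,v^*\rangle\cup\langle c,c^*\rangle$ is shaded. So the element with pattern 4231 on $c,v,v^*,c^*$ is at most $w$, contradicting Lemma 14(1).

If $c$ is left of $u$, then
$$\langle c,c^*\rangle\cap\langle v,v^*\rangle\subset\langle u,v^*\rangle\cap\langle v,u^*\rangle,$$
and $d\ge2$ there. So the flips at $c$ and $v$ can be applied together, again a contradiction. The case in which $c$ is right of $v$ is symmetric.

*Step 2. There is a triple.*

Take a crossed pair $\beta,\beta'$ with $\beta$ double. If it is not in a triple, then $\beta'$ is a partner of the flip $v\to v^*$ in (3.3). By Lemma 15, $\beta'$ is a flip or is double. In either case Step 1 applies to one of these two pairs.

*Step 3. There is no plain edge.*

Fix a triple $\{a,b,c\}$. By Lemma 14(3), every edge outside it has a partner in each of its three broken pairs. A plain edge shares at most one index with the triple, so it is a partner of at most one of the three flips. By Lemma 19 it is then a partner of none of the double edges. This is impossible.

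Every index therefore has a point in $Q_3$. Let $K$ be the set of these points, and put $k=|K|$. By (3.3) and the absence of plain edges, each has a flip and they are pairwise incomparable. So $x=k\cdots1$.

*Step 4. Any three points of $K$ form a triple.*

Let $t\in K\setminus\{a,b,c\}$ and $\gamma=(t\to t^*)$. Suppose that $\gamma$ is compatible with all three double edges of the triple. It is then a partner of $a\to a^*$. The edges $\gamma$, $a\to a^*$ and $a\to b^*$ lie in a singular piece, which is a triple by Lemma 19. But the flips of a triple are compatible.

So $\gamma$ is a partner of, say, $a\to b^*$. By Step 1, $\{a,b,t\}$ is a triple. Then $\gamma$ is compatible with the flips at $a$ and $b$, so it is also a partner of $b\to c^*$ and $a\to c^*$. Thus $t$ can replace any point of the triple, which proves the claim.

*Step 5. Determination of $w$.*

There are $\binom{k+1}2$ edges, and a flip has $\binom{k-1}2$ partners. So $\ell(x,w)=2k-1$.

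Let $\beta$ be the double edge on the leftmost and rightmost points of $K$. Then $f_\beta=2$ only at $O$. Since $\beta$ is a partner of a flip, the proof of Lemma 15 gives $d(O)=2$. Hence $w$ has exactly two negative entries.

The largest such element is $(k-2)\cdots1\ \overline{k-1}\ \bar k$. Its length is $\ell(x)+2k-1$, so it equals $w$.

Finally, the double edge on the two rightmost points of $K$ gives $d\ge2$ on $[-1,1]\times[1-k,k-1]$. So (III) holds with $u=(-1,2-k)$. Restoring the deleted common points does not affect this. ∎

### 7.3. The uncrossed case

**Proposition 21.** *If there is no crossed pair, then $\delta=1$ and there are at least three broken pairs.*

*Proof.* Let $a$ be the leftmost point. The edges are the $T$-fixed points of the projectivization of $N$. Order them by a generic linear function for which the edges at $a$ come first. Let $\beta'$ be the first edge with an earlier partner, and let $\beta$ be such a partner.

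*Step 1. All edges before $\beta'$ are at $a$.*

By Lemmas 14(2) and 16, all edges not at $a$ have the same number of partners at $a$. If this number is positive, the first such edge has an earlier partner. Otherwise the edges at $a$ already contain a broken pair.

*Step 2. At least two edges before $\beta'$ are compatible with it.*

We use a standard consequence of the Białynicki-Birula decomposition. In an irreducible projective $T$-variety with isolated fixed points, each fixed point other than the first is joined to an earlier one by a $T$-stable curve. In our setting, edges joined by such a curve are compatible. So $\beta'$ is compatible with at least one earlier edge $\gamma$.

Suppose that $\gamma$ is the only one. Let $Z$ be a component, containing the curve of $\beta'$, of the zero set of the matrix entry of weight $\gamma$. Applying the same fact to $Z$ shows that $\beta'$ is its first fixed point. So the prime divisor $Z$ contains neither the curve of $\beta$ nor that of $\gamma$. This contradicts (6.1).

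Let $\gamma_1,\gamma_2$ be two earlier edges compatible with $\beta'$. By the choice of $\beta'$, they are compatible with each other and with $\beta$. Put $\pi_0=\{\beta,\beta'\}$. By Lemmas 14(3) and 17, $\gamma_i$ lies in a broken pair $\pi_i$ that has a common sum with $\pi_0$, inside a rank three piece $C_i$. The three pairs are distinct, and each contains an edge at $a$.

*Step 3. Some edge has only one partner.*

Consider one of our pairs of the form $a\to m\to m'$, lying in $C_i$. Since $a$ is leftmost, a second partner of $a\to m$ has the form $\eta=(m\to t)$. It is not in $C_i$, by Lemma 17. Unless $t=m'^*$, it is compatible with $m\to m'$, and so lies outside the span of $C_i$. There are three cases.

*Case 1: $\pi_0$ and some $\pi_i$ are both of kind B.* Their common sum is $a\to a^*$. Write $\pi_0$ as $a\to m\to m'$ with $m'\in\{m^*,a^*\}$. Then $t\ne m'^*$, so the index of $t$ does not occur in $C_i$. Thus $\eta$ is not a flip and shares no index with $\pi_i$. This contradicts Lemma 18(2).

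*Case 2: for some $i$, one of $\pi_0,\pi_i$ is a pair $a\to m\to c$ of kind A, and the other is of kind B.* The second pair is either $a\to c^*\to c$, or consists of the flips at the incomparable points $a,c^*$. In both cases $c^*\to c$ is an edge.

Also $t\ne c^*$, since otherwise $a<c^*$ and $a\to c^*$ is not an edge. So the index of $t$ does not occur in $C_i$. The pair $a\to m\to t$ is then of kind A and shares no index with $c^*\to c$. This contradicts Lemma 18(2).

*Case 3: all three pairs are of kind A.* They have one sum $a\to c$ and distinct middles. Name the middles $m,m_1,m_2$ so that $m^*\notin\{m_1,m_2\}$.

By Lemma 18(2), both $m_1\to c$ and $m_2\to c$ share an index with $a\to m\to t$. So either $t=c^*$, or $t$ has the index of both $m_1$ and $m_2$. In the second event $t\in\{m_1,m_2\}$, and the sum $a\to t$ would be an edge.

Hence $\eta=(m\to c^*)$ is the only possible second partner, and $\delta\le2$. But $\eta$ lies in no pair with sum $a\to c$. By Lemma 18(1) it has a partner in each of the three disjoint pairs, so $\delta\ge3$. This is a contradiction.

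Lemma 14(2) now gives $\delta=1$. ∎

## 8. Restrictions on $w$

We first record a small computation in $W_3$.

**Lemma 22.** *For each $x$ and length below, the last row lists all $w'\in W_3$ of that length whose left and right descents are among those of $x$.*

| $x$ | $213$ | $1\bar23$ | $\bar1\bar23$ | $3\bar21$ | $\bar132$ | $2\bar13$ | $\bar123$ |
|---|---|---|---|---|---|---|---|
| length | 4 | 6 | 7 | 7 | 7 | 5 | 6 |
| $w'$ | $3\bar21$ | none | $1\bar3\bar2$ | $1\bar3\bar2$ | none | $3\bar2\bar1$ | $\bar3\bar2\bar1$ |

*Proof.* The elements of lengths 4 to 7 whose only right descent is $s_1$ are
$$1\bar32,\ 3\bar21;\qquad 2\bar31,\ 3\bar2\bar1;\qquad 2\bar3\bar1;\qquad 1\bar3\bar2 .$$
Their left descent sets are $\{s_2\},\{s_1\};\ \{s_1,s_2\},\{s_0\};\ \{s_0,s_2\};\ \{s_1\}$.

The other elements of length 7 are $\bar21\bar3$, $2\bar1\bar3$, $\bar2\bar3\bar1$ and $\bar3\bar1\bar2$. Each has both $s_1$ and $s_2$ in the union of its two descent sets. The only element of length 6 with right descent set $\{s_0\}$ is $\bar3\bar2\bar1$. ∎

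**Proposition 23.** *If there is no crossed pair, then $x$ is obtained from $w$ by a substitution.*

*Proof.* By Proposition 21 and Lemma 18(3), the edges form $l\ge3$ disjoint broken pairs with a common sum $a\to c$, where $a$ is leftmost. No edge is double, and $\ell(x,w)=2l-1$.

If a subspace spanned by $l'\ge2$ of these pairs contains no further edge, they lie in one singular piece $(x,w')$ of dimension $2l'-1$. Since $w'\le w$, it suffices to find such a piece that is a substitution and satisfies
$$\ell(x,w')\ge2l-1\quad\text{in the full group.}\tag{8.1}$$
For a piece on three indices, Fact 3 and Lemma 22 identify $w'$. By (3.2), condition (8.1) holds if the remaining middles lie in the marked cell of the corresponding row in Section 5. In rows 1–4 each remaining index will carry one pair. In row 5 it carries at most two.

**The case $c=a^*$.** Each pair is of kind B.i or B.ii, and no edge joins the indices of two middles. So no middle lies inside the rectangle of a plain edge starting at $a$.

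A middle in $Q_2$ and one in $Q_3$ would therefore give the pattern $1\bar23$ with $a$. Lemma 22 excludes this. So the middles lie in one quadrant, and they are pairwise incomparable.

The leftmost and rightmost middles, together with $a$, give $213$ or $\bar1\bar23$. We obtain row 1 or row 2, with the other middles in the marked cell.

**The case $c\neq a^*$.** Let $M$ be the set of middles of the pairs of kind A. There is at most one pair of kind B, so $|M|\ge2$. The points of $M$ are pairwise incomparable, since otherwise two of them would be joined by an edge. Let $m'$ be the leftmost and $m''$ the rightmost.

If $a,c^*\in Q_3$, then $M\subset Q_2\cup Q_4$, because no edge is double. If moreover $m\in M$ lies inside the rectangle of a flip, then $a\to m^*$ or $m^*\to c$ is an edge, so $m^*\in M$.

We will also use pieces of type $A_3$. Let $m_1,m_2\in M$ have distinct indices, with $m_1$ on the left. Their two pairs give the piece $(1324,3412)$. Here $d_{x,w'}=1_S+1_{S^*}$, where $S$ is $\langle a,c\rangle$ without the cells northwest of $m_1$ or southeast of $m_2$.

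Apply the rearrangement and its mirror one after the other in $S_{2n}$. Each raises $\ell_A$ by $3$ plus twice the number of points then inside its shape. By (3.1),
$$\ell(x,w')=3+2i+\kappa .\tag{8.2}$$
Here $i$ counts the points of $x$ inside $S$, other than the eight that move. The number $\kappa$ counts how many of the following lie inside $S$: the four moved points of $x$ belonging to $S^*$, the four moved points of $w'$ belonging to $S^*$, and the origin. The rearrangement is a product of three reflections, so $\kappa$ is even.

*Case 1: there is a pair of kind B.iii.* If $m,m^*\in M$, then $a,c^*,m$ give the pattern $\bar132$ with three pairs. Lemma 22 excludes this. So every middle lies outside the rectangles of both flips. It is therefore left of $c^*$ and above $a^*$.

The points $a,c^*,m'$ give $3\bar21$. We obtain row 3, with the other middles in the marked cell.

*Case 2: there is a pair of kind B.i, and $M$ lies in one quadrant.* Suppose $M\subset Q_2$. Every middle lies outside $\langle c^*,c\rangle$, hence left of $c^*$. The points $a,c^*,m'$ give $2\bar13$. We obtain row 4, with the other middles in the marked cell. If $M\subset Q_4$, the transposed argument gives the inverse substitution.

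*Case 3: there is a pair of kind B.i, and $m''=m'^*$.* The points $a,c^*,m'$ give $\bar123$ with three pairs. We obtain row 5, with the other middles in the marked cell.

*Case 4: $m''\ne m'^*$, and Cases 1 and 2 do not apply.* Take $m_1=m'$ and $m_2=m''$. All other middles lie inside $S$.

At most one of $m'^*,m''^*$ lies in $M$. Let $j\in\{0,1\}$ be the number that do, and let $h\in\{0,1\}$ be the number of pairs of kind B.i. Then $l=|M|+h$ and $i\ge|M|-2-j$.

If $j=1$, then $S$ contains that mirror point and the origin. If $h=1$, then $m'\in Q_2$ and $m''\in Q_4$, so $S$ contains $c^*$ and the origin. As $\kappa$ is even, $\kappa\ge2(j+h)$. Now (8.2) gives (8.1).

*Case 5: there is no pair of kind B, and $m''=m'^*$.* Both $a$ and $c^*$ are southwest of $m'$ and $m'^*$, so they lie in $Q_3$. They are incomparable, since $a\to c^*$ is not an edge. Thus $c^*$ is southeast of $a$.

There is a third middle $m$. If $m\in Q_2$, the $A_3$ piece for $m,m''$ shades $\langle a,m^*\rangle$, so $m^*\in M$. In any case $M\cap Q_4$ has a point other than $m''$. Let $m_2$ be the rightmost such point, and put $m_1=m'$.

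Every middle other than $m',m_2,m''$ lies inside $S$, so $i\ge l-4$. The shape $S$ also contains:

* the origin and the point $m_2^*$;
* the point of $w'$ in the column of $c^*$ and the row of $m_2^*$;
* the point of $w'$ in the column of $m_2^*$ and the row of $a^*$.

So $\kappa\ge4$, and (8.2) gives (8.1). ∎

*Proof of Theorems 1 and 2.* Theorem 2 follows from Propositions 20 and 23. The "if" part of Theorem 1 is Propositions 10 and 12. Conversely, if $P_{x,w}\ne1$, then $x$ lies below a maximal rationally singular element. That element satisfies (I), (II) or (III) by Theorem 2, and each condition passes to smaller elements. ∎

## 9. Examples calculating the rational singular locus

**Example 24.** Let $w=\bar3\bar2\bar1$, which is $456123$ in $S_6$. It has nine configurations, all inert, and no point in $Q_3$. The only substitution gives $\bar123$, so the rational singular locus is $X_{\bar123}$. The point $\bar2\bar13$ lies on all nine singular components of $Y_w$, yet it is rationally smooth in $X_w$.

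**Example 25.** Let $w=1\bar3\bar2$, which is $563412$ in $S_6$. Up to mirror images, the active configurations use the values $6342$ and $5634$. The first gives the elements below $3\bar21$. The second gives a set with two maximal elements, $3\bar21$ and $\bar1\bar23$.

The two substitutions give these same elements. Condition (III) gives the elements below $321$, which is itself below $3\bar21$. The rational singular locus is therefore
$$X_{3\bar21}\cup X_{\bar1\bar23}.$$
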